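\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{conjec}[theo]{Conjecture}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[Structure Trees and the Kropholler Conjecture]{Short Proofs of the Structure Tree Theorem and the Kropholler Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Canonical structure trees for an arbitrary network are constructed in one step, from the cuts that are not generated by cuts of smaller weight. A compactness argument then reduces the Kropholler Conjecture to this result, for every group that is finitely generated over the subgroup in question.
\end{abstract}
\maketitle

\section{Introduction}

Consider a connected graph $X$, which need not be locally finite. For $A\subseteq VX$, write $A^*$ for the complement of $A$ and $\delta A$ for the set of edges between $A$ and $A^*$. We call $A$ a \emph{cut} when $\delta A$ is finite, and call $A$ and $A^*$ its \emph{sides}. A ray eventually stays in one side of any cut. Two rays define the same \emph{end} if they always choose the same side, and $\Omega X$ denotes the set of ends. Thus a cut divides $VX\cup\Omega X$ into two parts. The structure tree theorem says that the smallest cuts separating vertices and ends can be read off from trees which depend only on $X$. Applied to a Cayley graph, it gives Stallings' Theorem \cite{St}.

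Now let $H$ be a subgroup of a group $G$. A subset of $G$ is \emph{$H$-finite} if it lies in $HF$ for some finite $F$. Write $+$ for symmetric difference. A set $A\subseteq G$ is \emph{$H$-almost invariant} if $A+Ag$ is $H$-finite for all $g\in G$, and it is \emph{proper} if neither $A$ nor $A^*$ is $H$-finite. In 1988 Kropholler proposed the following relative form of Stallings' Theorem.

\begin{conjec}
If a finitely generated group $G$ has a proper $H$-almost invariant subset $A=AH$, then $G$ splits over an $H$-finite subgroup.
\end{conjec}

These are the two principal subjects of Dunwoody's paper \cite{D}, and we give a short proof for each. Theorem~\ref{structure} is the structure tree theorem for networks \cite[Theorems 2.2, 2.11 and 2.14]{D}. Theorem~\ref{krop} is the conjecture in the stronger form stated in \cite[Theorem 3.6]{D}, where $G$ need only be finitely generated over $H$, and $H$ is required to fix a vertex of the tree. No result of \cite{D} is assumed. The proofs use only the compactness of spaces of ultrafilters and elementary facts about trees. We do not discuss the further applications in \cite{D} to infinite flows and to almost stability.

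Structure trees go back to \cite{D1,D2,DD}. The construction in \cite{D} proceeds one capacity at a time, and it needs separate arguments to show that enough cuts survive and that they generate the ring of cuts. The later proof of Elbracht, Kurkofka and Teegen \cite{EKT} rests on an abstract theorem on nested sets, and it also treats generation separately. Carmesin and Kurkofka \cite{CK} have a one-step construction for finite graphs, which extends to separations of bounded order in locally finite graphs.

Section 2 combines two known ideas. The first, due to Bowditch and Dunwoody \cite{Bo} (see \cite{Di}), is to obtain nested generators from a well-ordered measure. They use Bergman's lexicographic measure \cite{Be}, which requires local finiteness. The second is to count crossing cuts, as in \cite{DK,Kr}. We list the crossing numbers of a cut lexicographically and stop the list at the capacity of the cut. The resulting weights are well-ordered in every network and deal with all capacities at once. Generation is then automatic, and nestedness takes a few lines.

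Special cases of the conjecture were proved by Kropholler \cite{K}, Dunwoody and Roller \cite{DR}, and Hagen and Touikan \cite{HT}, among others. Petrosyan \cite{P} notes that Dunwoody's approaches to the general case met with difficulties, and gives a proof for finitely generated $G$. This is the work closest to Section 3, which has the same outline: minimise a rank and then a capacity, find an invariant set that misses the unwanted corners, and apply the structure tree theorem to a dual graph. In \cite{P} the rank comes from a normal form for boundaries as sums of cosets, established with Neumann's covering lemma. The invariant set is found by gate projections in an auxiliary CAT(0) cube complex. We replace both constructions by taking the closure of the edge set in a compact space. The capacity counts certain limit edges, and the invariant set consists of their endpoints.

\section{Networks and Structure Trees}

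\subsection{Networks}

A \emph{network} is a connected graph $X$ with a map $c:EX\to\{1,2,\dots\}$. The \emph{capacity} of a cut $A$ is $c(A)=\sum_{e\in\delta A}c(e)$. The cuts form a Boolean ring $\B X$, and $\B_nX$ is the subring generated by the cuts of capacity at most $n$. Subrings always contain the identity element.

A cut is \emph{thin with respect to} $x,y\in VX\cup\Omega X$ if it has least capacity among the cuts separating $x$ and $y$. It is \emph{thin} if this holds for some $x,y$. It is \emph{tight} if both its sides are non-empty and connected.

The \emph{corners} of two subsets $A,B$ of a set are the four intersections of a side of $A$ with a side of $B$. The corners $A\cap B$ and $A^*\cap B^*$ are \emph{opposite}, and so are the other two. We say that $A$ and $B$ are \emph{nested} if some corner is empty, and that they \emph{cross} otherwise. A family is nested if no two members cross.

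\begin{theo}\label{structure}
Every network has a nested set $\ce$ of thin cuts, closed under complements, such that for each $n$ the set $\ce_n=\{A\in\ce\mid c(A)\le n\}$ has the following properties.
\begin{itemize}
\item[(i)] It generates $\B_nX$. If $x,y\in VX\cup\Omega X$ are separated by a cut of capacity at most $n$, then $\ce_n$ contains a cut that is thin with respect to $x,y$.
\item[(ii)] It is the directed edge set of a tree $T_n$. There is a map $\nu:VX\cup\Omega X\to VT_n\cup\Omega T_n$, with $\nu(VX)\subseteq VT_n$, such that the edges separating $\nu x$ from $\nu y$ are the cuts in $\ce_n$ separating $x$ from $y$.
\end{itemize}
The set $\ce$, the trees $T_n$ and the maps $\nu$ are canonical, that is, they are respected by all isomorphisms of networks.
\end{theo}

The capacities of the cuts make $T_n$ a network. By (i) and (ii), $\nu x=\nu y$ exactly when no cut of capacity at most $n$ separates $x$ and $y$. Otherwise the least capacity of an edge between $\nu x$ and $\nu y$ is the least capacity of a cut separating $x$ and $y$. In particular, if $X$ is finite and $n$ is large, then $\nu$ is injective. It then preserves maximum flow values, since in a finite network these equal minimum cut capacities \cite{FF}.

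\subsection{Dual Graphs}

We need the $1$-skeleton of Sageev's cubing \cite{Sa,Ni}. For a nested family it is the tree of \cite{D1}.

Let $\Sigma$ be a family of non-empty subsets of a non-empty set $V$. Suppose that $\Sigma$ is closed under complements, and that only finitely many members separate any two points. An \emph{orientation} is a subset of $\Sigma$ which contains exactly one member of each pair $\{C,C^*\}$ and has no two disjoint members. Each $v\in V$ gives the orientation $y_v=\{C\in\Sigma\mid v\in C\}$.

The vertices of the graph $Y(\Sigma)$ are the orientations that differ from some, and hence every, $y_v$ on finitely many pairs. Two vertices are adjacent if they differ on just one pair. For $C\in\Sigma$, let $\widehat C$ be the set of vertices $y$ with $C\in y$. Then each edge lies in $\delta\widehat C$ for exactly one pair $\{C,C^*\}$.

\begin{lemma}\label{dual}
The graph $Y(\Sigma)$ is connected, and the distance between two vertices is the number of pairs on which they differ. If $C$ crosses only finitely many members of $\Sigma$, then $\delta\widehat C$ is finite. If $\Sigma$ is nested, then each $\delta\widehat C$ is a single edge and $Y(\Sigma)$ is a tree.
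\end{lemma}

\begin{proof}
Let $y,y'$ be orientations, and let $C$ be minimal in $y\setminus y'$ under inclusion. Replacing $C$ by $C^*$ in $y$ gives an orientation. Indeed, another member of $y$ disjoint from $C^*$ would be a proper subset of $C$, so it would lie in $y'$ together with $C^*$. Repeating this step proves the first statement.

Now let $y,y'$ be joined by an edge of $\delta\widehat C$. Any other pair nested with $C$ has a member disjoint from $C$ or from $C^*$. This member cannot lie in both $y$ and $y'$, so it lies in neither. Hence the edge is determined by the choices made at the pairs crossing $C$, which gives the second statement. Finally, $\delta\widehat C$ is non-empty, since both sides of $\widehat C$ are. So in the nested case it is a single edge, and every edge disconnects $Y(\Sigma)$.
\end{proof}

\subsection{The Weight of a Cut}

For a cut $A$ put $\mu_0(A)=c(A)$. For $k\ge1$, let $\mu_k(A)$ be the number of tight cuts of capacity $k$ that cross $A$. The proof that this is finite is taken from Thomassen and Woess \cite{TW}.

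\begin{lemma}\label{finite}
Only finitely many tight cuts of capacity at most $k$ separate two given vertices $u,v$. Each $\mu_k(A)$ is finite.
\end{lemma}

\begin{proof}
If a tight cut $C$ separates $u,v$, then $\delta C$ determines $\{C,C^*\}$ and is an inclusion-minimal set of edges separating $u,v$. We show by induction on $k$ that any graph has only finitely many such minimal sets with at most $k$ edges. If $k=0$, or if no path joins $u$ to $v$, only the empty set can occur. Otherwise fix such a path. Each minimal set consists of an edge $e$ of this path together with a minimal set for $X-e$, so the induction applies.

If a tight cut $C$ crosses $A$, then each side of $C$, being connected, contains an edge of $\delta A$. So $C$ separates two of the finitely many endpoints of these edges.
\end{proof}

Define the \emph{weight} of $A$ to be the finite sequence
\[
w(A)=\bigl(\mu_0(A),\mu_1(A),\dots,\mu_{c(A)}(A)\bigr),
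\]
and order weights lexicographically. The first term determines the length, so this is a well-ordering. Note that $w(A^*)=w(A)$.

\begin{lemma}\label{uncross}
If $P,Q$ are opposite corners of crossing tight cuts $A,B$, then $w(P)<w(A)$ or $w(Q)<w(B)$.
\end{lemma}

\begin{proof}
We may take $P=A\cap B$ and $Q=A^*\cap B^*$. We first show that, for all $k\ge0$,
\begin{equation}\label{sub}
\mu_k(P)+\mu_k(Q)\le\mu_k(A)+\mu_k(B).
\end{equation}
For $k=0$ this holds because $\delta P\cup\delta Q\subseteq\delta A\cup\delta B$ and $\delta P\cap\delta Q\subseteq\delta A\cap\delta B$. For $k\ge1$, say that $C$ \emph{splits} a set if it separates two of its points. Thus $C$ crosses a cut when it splits both sides. If $C$ crosses $P$, then it splits $A$, $B$ and $A^*\cup B^*$. Since $A^*$ meets $B^*$, it splits one of these two sets, so it crosses $A$ or $B$. The same conclusion holds if $C$ crosses $Q$. If $C$ crosses both $P$ and $Q$, then it splits $A,B,A^*,B^*$, so it crosses both $A$ and $B$. This proves \eqref{sub}.

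Put $m=\min\{c(A),c(B)\}\geq 1$. For $k=m$ the inequality is strict, since one of $A,B$ is itself counted on the right and neither crosses a corner.

Suppose that $w(P)\ge w(A)$ and $w(Q)\ge w(B)$. Applying \eqref{sub} for $k=0,1,\dots,m$ in turn gives $\mu_k(P)=\mu_k(A)$ and $\mu_k(Q)=\mu_k(B)$ at each step. At $k=m$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Let $\ce$ consist of the cuts $A$ that do not lie in the subring generated by the cuts of weight less than $w(A)$. This set is canonical and closed under complements, and it contains neither $\emptyset$ nor $VX$. Its members are tight, since a disconnected cut is the union of its finitely many components, each of smaller capacity.

By induction on weight, every cut $A$ lies in the ring generated by $\ce_{c(A)}$. If $A$ separates $x$ and $y$, then some member of $\ce_{c(A)}$ must therefore do so. This proves (i).

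\emph{The set $\ce$ is nested.} Suppose that $A,B\in\ce$ cross, with $w(A)\le w(B)$. Neither $B$ nor $B^*$ is a union of two cuts of smaller weight, so there are corners $Q\subseteq B$ and $Q'\subseteq B^*$ of weight at least $w(B)$. By Lemma~\ref{uncross}, their opposite corners $P\subseteq B^*$ and $P'\subseteq B$ have weight less than $w(A)$. In particular $P'\ne Q$, so $P$ and $P'$ are not opposite. Hence $P\cup P'$ is a side of $A$, which contradicts $A\in\ce$.

\emph{Each $A\in\ce$ is thin.} Let $\cR$ be the ring generated by the cuts of smaller weight. Regard cuts as clopen sets in the compact space of ultrafilters on $VX$. There are ultrafilters $p\in A$ and $q\in A^*$ which no member of $\cR$ separates, for otherwise compactness would express $A$ as a finite union of finite intersections of members of $\cR$. So it suffices to show that any ultrafilter $p$ lies in the same cuts as some vertex or end.

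Take a spanning tree of $X$. Each of its edges divides $VX$ into two half-trees, and we direct the edge towards the one containing $p$. Following the arrows from any vertex, we either stop at a vertex $x$ or trace out a ray, with end $x$ say. The vertex, or a tail of the ray, lies in exactly those half-trees that contain $p$. Every cut is a finite Boolean combination of half-trees, so $x$ and $p$ lie in the same cuts.

\emph{The trees.} By Lemmas~\ref{finite} and~\ref{dual}, $T_n=Y(\ce_n)$ is a tree with directed edge set $\ce_n$. Each $x\in VX\cup\Omega X$ gives an orientation $y_x=\{C\in\ce_n\mid x\in C\}$. If this is a vertex of $T_n$, as it is for $x\in VX$, put $\nu x=y_x$.

Otherwise fix $u\in VX$. By nestedness, the infinite set $y_u\setminus y_x$ is a chain. Each member $C$ has finitely many members below it, since they all separate $u$ from a fixed vertex of $C^*$. So the chain has the form $C_1\subset C_2\subset\cdots$. Replacing these sets by their complements in turn, as in Lemma~\ref{dual}, gives a ray from $y_u$. Let $\nu x$ be its end.

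In both cases $\nu x\in\widehat C$ if and only if $x\in C$. This proves (ii). It also determines $\nu x$ without reference to $u$, so $\nu$ is canonical.
\end{proof}

\section{Almost Invariant Sets}

Throughout this section $G$ is generated by $H\cup S$, where $S=S^{-1}$ is finite. Let $X$ be the connected $G$-graph with vertex set $G/H$, base vertex $o=H$, and edges $(go,gso)$ for $g\in G$ and $s\in S$. A set $B=BH\subseteq G$ will also be regarded as a set of vertices. It \emph{separates} an edge if it contains exactly one endpoint.

The difficulty is that an almost invariant set may separate infinitely many edges. We replace the edges by suitable limits of edges, of which some proper set separates only finitely many. On the endpoints of these limit edges, a minimal such set crosses only finitely many of its translates. It therefore gives a cut in the dual graph, and Theorem~\ref{structure} applies.

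\subsection{Walls}

A \emph{wall} is a pair $(B,K)$ in which $K\le G$ fixes a vertex of $X$ and $B=KBH$ is $K$-almost invariant. It is \emph{proper} if neither $B$ nor $B^*$ is $K$-finite. These properties pass to $(B^*,K)$ and to $(gB,gKg^{-1})$, and they are retained when $K$ is replaced by a subgroup of finite index. We omit $K$ from the notation when it is clear. The first lemma is a reduction due to Dunwoody and Roller \cite{DR}.

\begin{lemma}\label{start}
If there is a proper $H$-almost invariant set $A=AH$, then there is a proper wall $(C,K)$ with $K\le H$.
\end{lemma}

\begin{proof}
Choose a finite set $F$ with $A+As\subseteq HF$ for all $s\in S$. Delete from $X$ the $H$-translates of the edges separated by $A$. Some edge is deleted, and if $(go,gso)$ is deleted then $g\in HF$. So every component of the remaining graph meets $HF$, and the components fall into finitely many $H$-orbits.

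Let $C$ be a component and $K$ its stabiliser in $H$. If $g,hg\in C$ with $h\in H$, then $h\in K$. Thus $C\cap HF$ is $K$-finite. This set contains $C\setminus Cs$ for each $s\in S$, and $Cs\setminus C=(C\setminus Cs^{-1})s$. The elements $g$ for which $C+Cg$ is $K$-finite therefore form a subgroup containing $H\cup S$, and so $(C,K)$ is a wall.

The set $C^*$ contains $A$ or $A^*$, so it is not $H$-finite. Some component $C$ is not $H$-finite either, because $G$ is a finite union of sets $HC$. This component gives a proper wall.
\end{proof}

The next lemma is Kropholler's corner argument \cite{K}.

\begin{lemma}\label{corner}
Let $(B,K)$ and $(C,L)$ be walls, and suppose that $L$ fixes a vertex outside $B$.
\begin{itemize}
\item[(i)] Every $L$-finite subset of $B$ is $(K\cap L)$-finite.
\item[(ii)] If also $K$ fixes a vertex outside $C$, then $(B\cap C,K\cap L)$ is a wall.
\end{itemize}
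\end{lemma}

\begin{proof}
Let $L$ fix $xo\notin B$. Then $Lx\subseteq xH$ misses $B$, so $Lg$ misses $Bx^{-1}g$ for every $g$. Hence $B\cap Lg\subseteq B+Bx^{-1}g$ is $K$-finite. A right coset of $K$ meets $Lg$ in at most one right coset of $K\cap L$, which gives (i).

For (ii), put $Z=B\cap C$. Then
\[
Z\setminus Zg\subseteq\bigl(B\cap(C+Cg)\bigr)\cup\bigl(C\cap(B+Bg)\bigr).
\]
This is $(K\cap L)$-finite by two applications of (i). The same follows for $Zg\setminus Z=(Z\setminus Zg^{-1})g$.
\end{proof}

\subsection{Limit Edges}

Fix a proper wall $(A,J)$ with $J\le H$, and let $\cR$ be the Boolean ring generated by the translates $gA$. \emph{From now on we consider only walls whose sets lie in $\cR$.}

Let $\bar V$ be the compact space of ultrafilters of $\cR$. The group $G$ acts on $\bar V$. We regard members of $\cR$ as clopen subsets of $\bar V$, and we use the same symbol for a vertex of $X$ and the point of $\bar V$ it determines. Distinct points of $\bar V$ are separated by a translate of $A$. A \emph{limit edge} is a pair $(p,q)$, with $p\ne q$, in the closure of the set of edges of $X$ in $\bar V\times\bar V$.

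For a wall $(B,K)$ and $p,q\in\bar V$, let $d_B(p,q)$ be the number of cosets $gK$ such that $gB$ separates $p$ and $q$. This function is $G$-invariant and satisfies the triangle inequality, and each condition $d_B\le m$ is closed. It is finite on vertices, because $gB$ separates $xo$ and $yo$ exactly when $g^{-1}$ lies in the $K$-finite set $Bx^{-1}+By^{-1}$.

The edges of $X$ separated by $A$ lie in finitely many $J$-orbits, and $J$ fixes $o$. So $d_B(o,\cdot)$ is bounded on their endpoints. Passing to the closure, we find that for every wall $B$
\begin{equation}\label{bound}
d_B(o,\cdot)\text{ is bounded on the endpoints of the limit edges separated by }A.
\end{equation}
Every limit edge is separated by a translate of $A$. Hence $d_B$ is finite between any two points that are vertices or endpoints of limit edges.

\begin{lemma}\label{level}
There is a $G$-invariant set $\Lambda$ of limit edges such that every proper wall separates a member of $\Lambda$, and some proper wall separates only finitely many.
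\end{lemma}

\begin{proof}
We use an explicit form of the Cantor--Bendixson argument. Define the \emph{height} of a limit edge $e=(p,q)$ by
\[
h(e)=\max\{d_A(go,p)+d_A(go,q)\mid gA\text{ separates }e\}.
\]
This is $G$-invariant, and it is bounded by \eqref{bound}.

Each $e$ has a neighbourhood $U(e)$ in which all other limit edges have greater height. To see this, let $g$ attain the maximum. Finitely many translates of $A$ separate $go$ from $p$ or from $q$, and $gA$ is one of them. Let $U(e)$ consist of the pairs $(p',q')$ such that $p'$ agrees with $p$, and $q'$ with $q$, on these translates. Then $gA$ separates $p'$ and $q'$. Every translate separating $go$ from $p$ also separates it from $p'$, and if $p'\ne p$ then at least one further translate does so. The same holds for $q'$, and the claim follows.

Since $X$ is connected, every proper wall separates a limit edge. Let $r$ be least such that every proper wall separates one of height at most $r$, and let $\Lambda$ be the set of limit edges of height at most $r$. Some proper wall separates no limit edge of height less than $r$. The limit edges that it separates form a compact set, so they are covered by $U(e_1),\dots,U(e_k)$ for some $e_1,\dots,e_k$ among them. All of them other than the $e_i$ have height greater than $r$.
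\end{proof}

For $Z\in\cR$, let $\Delta Z$ be the set of members of $\Lambda$ separated by $Z$. Then
\[
\Delta(Z+Z')=\Delta Z+\Delta Z',\qquad \Delta(Z\cap Z')\subseteq\Delta Z\cup\Delta Z'.
\]
Fix a proper wall $(B,K)$ with $|\Delta B|$ least. Let $D$ be the finite non-empty set of endpoints of members of $\Delta B$, and put $W=GD$.

\begin{lemma}\label{tight}
If $(Z,L)$ is a wall and $\Delta Z\subseteq\Delta B$, then $Z\cap W$ is one of $\emptyset$, $W$, $B\cap W$, $B^*\cap W$.
\end{lemma}

\begin{proof}
Suppose first that $\Delta Z$ contains a limit edge $e$. The group $K$ permutes the finite set $\Delta B$, so $K\cap G_e$ has finite index in $K$. If $g\in G_e$ then $gB$ separates $e$, so $G_e$ lies in finitely many cosets $gK$. Thus $K$ is commensurable with $G_e$, and for the same reasons so is $L$.

It follows that $(B+Z,K\cap L)$ is a wall. It is not proper, since $\Delta(B+Z)=\Delta B\setminus\Delta Z$ is smaller than $\Delta B$. As $B$ is proper, $Z$ must be proper, and so $\Delta Z=\Delta B$ by minimality. We have shown that, for any wall $Z$,
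\begin{equation}\label{min}
\emptyset\ne\Delta Z\subseteq\Delta B\quad\Longrightarrow\quad Z\text{ is proper and }\Delta(B+Z)=\emptyset.
\end{equation}

Replacing $Z$ by the wall $B+Z$ if necessary, we are left to prove that $Z\cap W$ is $\emptyset$ or $W$ when $\Delta Z=\emptyset$. Such a wall $(Z,L)$ is not proper, by Lemma~\ref{level}, so we may assume that $Z$ is $L$-finite. Suppose that $Z$ meets $W$. After translating $Z$, we may assume that it contains an endpoint of some $e\in\Delta B$, and hence both endpoints. Take a vertex fixed by $L$, and let $B'$ be the side of $B$ not containing it. By Lemma~\ref{corner}(i), $Z\cap B'$ is $(K\cap L)$-finite. So $(Z\cap B',K\cap L)$ is a wall which is not proper. But $e\in\Delta(Z\cap B')\subseteq\Delta B$, contradicting \eqref{min}.
\end{proof}

\begin{lemma}\label{nested}
For all but finitely many cosets $gK$, the subsets $B\cap W$ and $gB\cap W$ of $W$ are nested.
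\end{lemma}

\begin{proof}
Let $K$ fix the vertex $x$. Since $d_B$ is finite on $D\cup\{x\}$, for all but finitely many $gK$ some side $C$ of $gB$ misses $D\cup\{x\}$. Let $B'$ be the side of $B$ not containing $gx$. By Lemma~\ref{corner}(ii), $Z=B'\cap C$ is a wall. Each member of $\Delta Z$ has an endpoint in $C$, so it does not lie in $\Delta B$. Hence $\Delta Z\subseteq\Delta C=g\Delta B$. Lemma~\ref{tight}, applied to $g^{-1}Z$, now shows that the subset $Z\cap W$ of $C\cap W$ is either empty or all of $C\cap W$. In each case one corner is empty.
\end{proof}

\subsection{Relative Structure Trees}

Our $G$-trees have no inversions. A $G$-tree is \emph{non-trivial} if $G$ fixes no vertex. It is \emph{reduced} if, whenever the endpoints of an edge $e$ lie in different orbits, both their stabilisers are strictly larger than $G_e$.

\begin{theo}\label{krop}
Let $G$ be finitely generated over a subgroup $H$. The following are equivalent.
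\begin{itemize}
\item[(i)] The group $G$ has a proper $H$-almost invariant subset $A=AH$.
\item[(ii)] There is a non-trivial reduced $G$-tree with a vertex fixed by $H$, in which each edge has a translate with $H$-finite stabiliser.
\end{itemize}
\end{theo}

\begin{proof}
Assume (i). By Lemma~\ref{start} we can construct $(B,K)$ and $W$ as above. Let $\Sigma$ consist of the translates of $B\cap W$ and $B^*\cap W$. These sets are non-empty and $d_B$ is finite on $W$, so the $G$-graph $Y=Y(\Sigma)$ is defined. Write $\widehat B$ for the set of vertices of $Y$ determined by $B\cap W$. By Lemmas~\ref{nested} and~\ref{dual}, $Y$ is connected and $\delta\widehat B$ is finite. Every edge of $Y$ has a translate in $\delta\widehat B$.

Give each edge of $Y$ capacity one and apply Theorem~\ref{structure} with $n=|\delta\widehat B|$. Subdividing each edge of $T_n$ once gives a $G$-tree $T$ and a $G$-map $\nu:VY\to VT$. For $p\in W$ we write $\nu p$ for $\nu y_p$.

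\emph{Edge stabilisers.} Fix $e\in\Delta B$. If $g$ stabilises an edge in $\delta\widehat B$, then $gB$ agrees on $W$ with a side of $B$, so it separates $e$. This allows only finitely many cosets $gK$, so the stabiliser of that edge is $K$-finite. The stabiliser of an edge of $T$ permutes a finite non-empty set of edges of $Y$. It therefore has a subgroup of finite index lying in a conjugate of $K$, and so in a conjugate of $H$. Also $H$ has infinite index in $G$ by (i), so every edge of $T$ has an infinite orbit.

\emph{The group $H$ fixes a vertex.} For $p\in W$ and $h\in H$ we have $d_B(p,hp)\le2d_B(o,p)$. So $Hy_p$ is bounded in $Y$. Since $Y$ has finitely many orbits of edges, $\nu$ is Lipschitz. Thus $H$ has a bounded orbit in $T$, and so it fixes a vertex $v$.

\emph{The tree is non-trivial.} Suppose that $G$ fixes a vertex $z$, and call the components of $T-z$ \emph{branches}. Since $\widehat B$ lies in the ring generated by $\ce_n$, it is the preimage under $\nu$ of a cut in $T$. The side of that cut not containing $z$ lies in finitely many branches. So for some side $B'$ of $B$ and some $m$, the non-empty set $\nu(B'\cap W)$ lies in $m$ branches, as does each of its translates.

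Every branch has an infinite orbit, so there are $p_0,\dots,p_m\in W$ whose images lie in distinct branches. No translate of $B'$ contains all the $p_i$. Hence a translate that contains $o$ separates $o$ from some $p_i$, and so $o\in gB'$ for only finitely many cosets $gK$. But $o\in gB'$ means that $g^{-1}\in B'$. Thus $B'$ is $K$-finite, a contradiction.

\emph{Reduction.} The translates of the geodesics $[v,sv]$, $s\in S$, form a $G$-subtree with finitely many orbits of edges. Pass to this subtree. Suppose that an edge $f$ has endpoints $u,u'$ in different orbits and that $G_f=G_u$. Then the edges of $Gf$ form disjoint stars centred at the translates of $u'$, so contracting them creates no new vertex stabiliser. Finitely many such contractions give a tree as in (ii).

Conversely, assume (ii), with $H$ fixing $v$. As above, pass to a subtree with finitely many orbits of edges. It is unbounded, so some geodesic contains two coherently directed edges $f$ and $gf\neq f$. Then $g$ translates along a line through $f$. After conjugating, we may assume that $G_f$ is $H$-finite.

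Let $A$ be the set of $x\in G$ such that $f$ points towards $xv$. Then $AH=A$. If $x\in A+Ay$, then $x^{-1}f$ lies on $[v,y^{-1}v]$. So $A+Ay$ is $G_f$-finite, and hence $H$-finite. An $H$-finite set moves $v$ a bounded distance, whereas the powers of $g$ move $v$ arbitrarily far on both sides of $f$. Thus $A$ is proper.
\end{proof}

The Kropholler Conjecture follows by contracting all edges outside the orbit of an edge $f$ chosen as in the last part of the proof.

When $HAH=A$, the proof also recovers the additional conclusion of \cite{P} that the edge groups are commensurable with finite intersections of conjugates of $H$. Take $J=H$ and admit only walls whose groups are such intersections. This class is preserved by every construction above. The group $K$ permutes the finite set $\delta\widehat B$, and the stabiliser of an edge of $Y$ permutes the finitely many members of $\ce_n$ separating it. Together with the paragraph on edge stabilisers, this shows that the edge groups of $T$ are commensurable with conjugates of $K$.

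\end{document}
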